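\documentclass{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{{{}^\N\N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\od}{\mathfrak{od}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
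\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\sr}[2]{{\txt{{${#1}$}\\{\tiny ${#2}$}}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[The nineteen topological diagonalizations]{The nineteen topological
diagonalizations and their last critical cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diagonalizations of open covers, $\omega$-covers, $\tau$-covers and
$\gamma$-covers define twenty-two classes of sets of reals. We prove that
exactly nineteen of them are different: three of the known inclusions are
equalities in ZFC, and no other equality is provable. We also show that
$\od$, the only critical cardinality of these classes which has not been
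identified, is consistently greater than $\cov(\M)$. This solves a problem of
Mildenberger, Shelah and Tsaban. Apart from two small groups of cases, the
results decide all potential inclusions among the classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selection principles}
In this paper $X$ is a set of reals, and all covers are countable and open.
For families $\scrA,\scrB$ of covers of $X$, consider the following
statements about an arbitrary sequence $\cU_0,\cU_1,\dots$ in $\scrA$.
\begin{itemize}
\item[$\sone(\scrA,\scrB)$:] One can choose $U_n\in\cU_n$ with
$\{U_n : n\in\N\}\in\scrB$.
\item[$\sfin(\scrA,\scrB)$:] One can choose finite sets $\cF_n\sbst\cU_n$,
empty ones allowed, with $\bigcup_n\cF_n\in\scrB$.
\item[$\ufin(\scrA,\scrB)$:] If no $\cU_n$ has a finite subcover, one can
choose finite sets $\cF_n\sbst\cU_n$ with $\{\bigcup\cF_n : n\in\N\}\in\scrB$.
\end{itemize}
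We identify each property with the class of sets having it. Its
\emph{critical cardinality} is the least size of a set of reals outside the
class. For the cardinal characteristics used below, see \cite{Blass}.

\subsection{Special covers}
The \emph{trace} of a point $x$ on a sequence of sets $U_0,U_1,\dots$ is
$T_x=\{m : x\in U_m\}$. Let $\{U_m : m\in\N\}$ be an injectively enumerated
cover of $X$, no member of which contains $X$. It is a \emph{$\gamma$-cover}
if the traces of the points of $X$ are cofinite, and a \emph{$\tau$-cover} if
they are infinite and linearly ordered by almost inclusion $\as$. It is an
\emph{$\omega$-cover} if every finite subset of $X$ lies in some $U_m$.
Writing $\Gamma$, $\Tau$, $\Omega$ for these three families and $\cO$ for the
family of all covers, we have $\Gamma\sbst\Tau\sbst\Omega\sbst\cO$.

A $\tau$-cover includes a $\gamma$-cover exactly when its traces have a
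\emph{pseudo-intersection}, that is, an infinite set almost contained in each
of them. Every countable chain of infinite sets has a pseudo-intersection.
Repetitions in the enumeration cause no difficulty:

\begin{lem}\label{rep}
Assume that none of the open sets $U_m$, $m\in\N$, contains $X$. If the traces
of the points of $X$ are infinite and linearly ordered by $\as$, then
$\{U_m : m\in\N\}$ is a $\tau$-cover. If they are cofinite, it is a
$\gamma$-cover.
\end{lem}
\begin{proof}
Every finite subset of $X$ lies in some $U_m$. If a point $x$ belonged to
only finitely many distinct sets $U_m$, we could add to $x$ a point outside
each of them and contradict this. The other requirements persist when
repetitions are deleted.
\end{proof}

\subsection{The classification problem}
The classes defined by $\Gamma$, $\Omega$ and $\cO$ form the Scheepers Diagram
\cite{JMSS}. It includes the properties $\ufin(\Gamma,\cO)$ of Menger,
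$\ufin(\Gamma,\Gamma)$ of Hurewicz, and $\sone(\cO,\cO)=\sone(\Omega,\cO)$ of
Rothberger, and its last inclusions were decided by Peng \cite{Peng}. When
$\tau$-covers are added \cite{tautau}, the known equivalences leave twenty-two
classes. These are the nineteen classes of Figure~\ref{fig}, together with
$\sone(\Gamma,\Tau)$, $\sone(\Tau,\Tau)$ and $\sone(\Omega,\Tau)$.
Bartoszy\'nski and Tsaban display them in \cite[Figure 1]{BT} as a provisional
list, with question marks in place of two critical cardinalities.

\begin{figure}[!ht]
{\tiny
$$\xymatrix@C=14pt@R=10pt{
\sr{\ufin(\Gamma,\Gamma)}{\fb}\ar[r]
& \sr{\ufin(\Gamma,\Tau)}{\max\{\fs,\fb\}}\ar[rr] &
& \sr{\ufin(\Gamma,\Omega)}{\fd}\ar[r]
& \sr{\ufin(\Gamma,\cO)}{\fd}\\
& \sr{\sfin(\Gamma,\Tau)}{\fb}\ar[u]\ar[rr] &
& \sr{\sfin(\Gamma,\Omega)}{\fd}\ar[u]\\
\sr{\sone(\Gamma,\Gamma)}{\fb}\ar[uu]\ar[ur]\ar[rr] &
& \sr{\sone(\Gamma,\Omega)}{\fd}\ar[ur]\ar[rr] &
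& \sr{\sone(\Gamma,\cO)}{\fd}\ar[uu]\\
& \sr{\sfin(\Tau,\Tau)}{\min\{\fs,\fb\}}\ar'[u][uu]\ar'[r][rr] &
& \sr{\sfin(\Tau,\Omega)}{\fd}\ar'[u][uu]\\
\sr{\sone(\Tau,\Gamma)}{\ft}\ar[uu]\ar[ur]\ar[rr] &
& \sr{\sone(\Tau,\Omega)}{\od}\ar[uu]\ar[ur]\ar[rr] &
& \sr{\sone(\Tau,\cO)}{\od}\ar[uu]\\
& \sr{\sfin(\Omega,\Tau)}{\fp}\ar'[u][uu]\ar'[r][rr] &
& \sr{\sfin(\Omega,\Omega)}{\fd}\ar'[u][uu]\\
\sr{\sone(\Omega,\Gamma)}{\fp}\ar[uu]\ar[ur]\ar[rr] &
& \sr{\sone(\Omega,\Omega)}{\cov(\M)}\ar[uu]\ar[ur]\ar[rr] &
& \sr{\sone(\cO,\cO)}{\cov(\M)}\ar[uu]
}$$
}
\caption{The nineteen classes and their critical cardinalities.
Arrows are inclusions.}\label{fig}
\end{figure}

Mildenberger, Shelah and Tsaban \cite{MST} proved that both question marks
stand for the same cardinal, which they named $\od$. It satisfies
$\cov(\M)\le\od\le\fd$, and they showed that $\od<\min\{\fs,\fb\}$ is
consistent. They asked whether $\od=\cov(\M)$, and listed several dozen
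inclusions which remained undecided.

Two basic questions thus arise: how many classes are there, and is $\od$ a
new cardinal? We answer both. The three classes omitted from
Figure~\ref{fig} coincide with classes in it (Theorem~\ref{collapse}), and no
two classes in the figure are provably equal (Corollary~\ref{nineteen}).
It is consistent that $\cov(\M)<\od$ (Theorem~\ref{odthm}). Along the way we
decide the potential inclusions, except for the two groups described in
Theorem~\ref{table}.

\section{Three classes disappear}

\begin{thm}\label{collapse}
For each $\scrA\in\{\Gamma,\Tau,\Omega\}$,
$\sone(\scrA,\Tau)=\sone(\scrA,\Gamma)$.
\end{thm}
\begin{proof}
Only the inclusion from left to right needs a proof. Two copies of a set have
been played against each other in computations of critical cardinalities
(see \cite{ShTs, MST}). We do this with two pieces of the same set.

\begin{lem}\label{two}
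Assume that $\scrA\in\{\Gamma,\Tau\}$ and $X$ satisfies $\sone(\scrA,\Tau)$.
If $K_0,K_1$ are disjoint closed subsets of $X$, then one of them satisfies
$\sone(\scrA,\Gamma)$.
\end{lem}
\begin{proof}
Otherwise, for $i=0,1$ let $\cU^i_n$, $n\in\N$, be covers of $K_i$ by
relatively open subsets witnessing the failure. After deleting finitely many
members from each cover, we may assume that no set belongs to infinitely many
of the covers. Each family
$$\{U\cup(X\sm K_i) : U\in\cU^i_n\}$$
is a cover of $X$ of type $\scrA$. Choose one set from each of these families,
so as to obtain a $\tau$-cover of $X$. Let $\cV_i$ consist of the chosen sets
with upper index $i$. Both $\cV_0$ and $\cV_1$ are infinite.

By the choice of the covers, there is a point $x_i\in K_i$ which is omitted by
infinitely many members of $\cV_i$. All these members contain $x_{1-i}$. Thus
the traces of $x_0$ and $x_1$ are incomparable, a contradiction.
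\end{proof}

Assume that $X$ satisfies $\sone(\Gamma,\Tau)$. By the lemma, all points of
$X$ but at most one have a closed neighborhood in $X$ satisfying
$\sone(\Gamma,\Gamma)$. Hence $X$ is a countable union of sets satisfying
$\sone(\Gamma,\Gamma)$, and this property is preserved by countable unions
\cite{Sch}.

Next, assume that $X$ satisfies $\sone(\Tau,\Tau)$. By the first case it
satisfies $\sone(\Gamma,\Gamma)$, so it is enough to show that each
$\tau$-cover $\cU$ of $X$ includes a $\gamma$-cover. Let $\cI$ be the family of
all $K\sbst X$ such that the traces of the points of $K$ have a
pseudo-intersection, and assume that $X\notin\cI$. For each $K\in\cI$, some
point of $X$ has a trace almost contained in all traces of points of $K$,
since otherwise $X\in\cI$. It follows that $\cI$ is closed under countable
unions. It also contains the singletons. Therefore at least two points of $X$
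have no neighborhood in $\cI$, and there are disjoint closed sets
$K_0,K_1\notin\cI$.

By Lemma~\ref{two}, we may assume that $K_0$ satisfies $\sone(\Tau,\Gamma)$.
Only finitely many members of $\cU$ contain $K_0$, because $K_0\notin\cI$. The
remaining ones induce a $\tau$-cover of $K_0$, by Lemma~\ref{rep}. This cover
includes a $\gamma$-cover of $K_0$, and so $K_0\in\cI$, a contradiction.

Finally, assume that $X$ satisfies $\sone(\Omega,\Tau)$. Each $\omega$-cover of
$X$ includes a $\tau$-cover, which by the second case includes a
$\gamma$-cover. By a theorem of Gerlits and Nagy \cite{GN}, $X$ satisfies
$\sone(\Omega,\Gamma)$.
\end{proof}

\section{The last critical cardinality}

For $f,g\in\NN$, $f\le^* g$ means that $f(n)\le g(n)$ for almost all $n$.
For an infinite $T\sbst\N$, let $T^+(n)=\min\{m\in T : m>n\}$. If $S\as T$,
then $T^+\le^* S^+$.

A forcing notion is \emph{good} if for each name $\dot f$ for an element of
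$\NN$ there is $g\in\NN$ such that every $x\in\NN$ which some condition forces
to be $\le^*\dot f$ satisfies $x\le^* g$. Let $\bbE$ be the standard
$\sigma$-centered forcing for adding an eventually different real. It makes
the set of old reals meager. We use the following classical facts
\cite{Miller, JS, Brendle, BJ}.
\begin{itemize}
\item Cohen forcing and $\bbE$ are good, and finite support iterations of good
c.c.c.\ forcing notions are good.
\item In a finite support iteration of $\sigma$-centered forcing notions, every
$\omega_1$-sequence of conditions has an uncountable centered subsequence.
\end{itemize}

\begin{thm}\label{odthm}
Assume that $\aleph_1<\kappa<\lambda$, $\kappa$ is regular, and
$\lambda^{\aleph_0}=\lambda$. Then there is a c.c.c.\ forcing extension in
which
$$\cov(\M)=\non(\M)=\kappa<\lambda=\od=\fd=\fc.$$
\end{thm}
\begin{proof}
The model is a familiar one (compare \cite{Brendle}). Let $V_0$ be obtained by
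adding Cohen reals $c_\eta\in\NN$, $\eta<\lambda$. Over $V_0$, force with the
finite support iteration $(\bbP_\xi)_{\xi\le\kappa}$ which uses Cohen forcing
at even stages and $\bbE$ at odd stages. Let $V_\xi$ be the extension by
$\bbP_\xi$. In $V_\kappa$ we have $\fc=\lambda$. The Cohen iterands give
$\non(\M)\le\kappa\le\cov(\M)$, and the other iterands give
$\cov(\M)\le\kappa\le\non(\M)$.

Each quotient $\bbP_\zeta/\bbP_\xi$ is again a finite support iteration of
Cohen forcing and $\bbE$, so both facts above apply to it. In $V_0$, every
function dominates only countably many $c_\eta$. By goodness, the same holds in
each $V_\xi$.

The first lemma pushes chains down to an intermediate model. Its proof is in
the spirit of the analysis of towers by Baumgartner and Dordal \cite{BD}.

\begin{lem}\label{chains}
Let $(T_\alpha)_{\alpha<\mu}\in V_\kappa$ be a $\as$-decreasing sequence of
infinite sets, where $\mu$ is regular and uncountable. Then there are
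$\xi<\kappa$ and a sequence $(B_\alpha)_{\alpha<\mu}\in V_\xi$ of infinite
sets such that $B_\alpha\as T_\alpha$ for all $\alpha$.
\end{lem}
\begin{proof}
In $V_0$, fix nice names $\dot T_\alpha$. We may assume that the trivial
condition forces the sequence to be as stated. Each $\dot T_\alpha$ is a
$\bbP_{\xi(\alpha)}$-name for some $\xi(\alpha)<\kappa$. If $\mu\neq\kappa$,
there is $\xi<\kappa$ such that $\xi(\beta)\le\xi$ for cofinally many $\beta$.
Take $B_\alpha=T_\beta$ for the least such $\beta\ge\alpha$.

Assume that $\mu=\kappa$. Let $S$ be the set of all $\delta<\kappa$ of
cofinality $\omega_1$ such that $\xi(\alpha)<\delta$ for all $\alpha<\delta$.
As $\kappa>\aleph_1$, $S$ is stationary. For $\delta\in S$, the sequence
$(T_\alpha)_{\alpha<\delta}$ is in $V_\delta$, and each nice
$\bbP_\delta$-name for a real is a $\bbP_\xi$-name for some $\xi<\delta$.

For $\delta\in S$, the functions $T_\alpha^+$, $\alpha<\delta$, are bounded by
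$T_\delta^+$. Since $\bbP_\kappa/\bbP_\delta$ is good, $\bbP_\delta$ forces
that they are bounded already in $V_\delta$. Apply Fodor's Lemma to names for
these bounds. We obtain $\xi_0<\kappa$ such that, for every $\alpha<\kappa$,
some $\bbP_{\xi_0}$-name is forced to dominate $\dot T_\alpha^+$.

Now let $\delta\in S$ be greater than $\xi_0$, and work in $V_\delta$. There is
$g\in V_\delta$ such that the quotient forces $\dot T_\delta^+\le^* g$. Fix a
cofinal subset $C$ of $\delta$ of order type $\omega_1$. For $\alpha\in C$,
choose a number $n_\alpha$ and a condition $p_\alpha$ in the quotient forcing
that
$$\dot T_\delta\sm n_\alpha\sbst T_\alpha,\quad\text{and}\quad
\dot T_\delta^+(m)\le g(m)\text{ for all }m\ge n_\alpha.$$
Take an uncountable $C'\sbst C$ on which $n_\alpha$ has a constant value $n$
and the conditions $p_\alpha$ are centered. Let
$B=\bigcap_{\alpha\in C'}T_\alpha$.

For each $m\ge n$, $B$ meets the interval $(m,g(m)]$. Indeed, otherwise the
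intersection of finitely many $T_\alpha$, $\alpha\in C'$, misses this interval,
and a common extension of the corresponding conditions forces that
$\dot T_\delta$ both misses and meets it. Thus $B$ is infinite, and
$B\as T_\alpha$ for all $\alpha<\delta$.

We have shown that $\bbP_\delta$ forces $(T_\alpha)_{\alpha<\delta}$ to have a
pseudo-intersection. By Fodor's Lemma in $V_0$, there is $\xi<\kappa$ such that
for unboundedly many $\delta$, a $\bbP_\xi$-name for such a pseudo-intersection
can be chosen. Let $B_\alpha$ be the value of the name chosen for the least
such $\delta>\alpha$.
\end{proof}

Let $\xi<\kappa$ be even. View the Cohen real added at stage $\xi$ as a function
$e\colon\N\times\N\to\N$, and for $\eta<\lambda$ define
$$g_\eta(n)=e(n,c_\eta(n)).$$

\begin{lem}\label{guess}
Let $(B_n)_{n\in\N}\in V_\xi$ be a sequence of infinite sets, and let
$f\in\NN\cap V_\kappa$. For all but countably many $\eta$, there is $n$ such
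that $g_\eta(n)\in B_n$ and $g_\eta(n)>f(n)$.
\end{lem}
\begin{proof}
Let $y_\eta(n)=g_\eta(n)$ if $g_\eta(n)\in B_n$, and $y_\eta(n)=0$ otherwise. It
suffices to show that $y_\eta\le^* f$ for only countably many $\eta$. These
functions belong to $V_{\xi+1}$, so by goodness we may assume that
$f\in V_{\xi+1}$.

Work in $V_\xi$, with a Cohen name $\dot f$ for $f$. For each condition $p$ and
each $n$, choose an extension $p_n$ of $p$ deciding $\dot f(n)$, and a number
$h_p(n)$ such that $p_n$ is undefined at $(n,k)$ for all $k>h_p(n)$. Let $h$
dominate the countably many functions $h_p$. All but countably many $\eta$
satisfy $c_\eta\not\le^* h$. Fix such an $\eta$. For each $p$ there are
arbitrarily large $n$ with $c_\eta(n)>h_p(n)$. For such $n$, extend $p_n$ by
assigning to $(n,c_\eta(n))$ an element of $B_n$ greater than the decided
value of $\dot f(n)$. By density, $y_\eta\not\le^* f$.
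\end{proof}

We now prove that in $V_\kappa$, every $X$ of size less than $\lambda$ satisfies
$\sone(\Tau,\Omega)$. Let $\cU_n=\{U^n_m : m\in\N\}$, $n\in\N$, be
$\tau$-covers of $X$, and let $T^n_x$ be the trace of $x$ on $\cU_n$. For each
$n$, there is a $\as$-decreasing sequence $(S^n_\alpha)_{\alpha<\mu_n}$ of
infinite sets, of regular uncountable length, such that each $T^n_x$ almost
contains one of its terms. Indeed, if the traces have a pseudo-intersection,
use a constant sequence. If not, use a coinitial sequence of traces.

Lemma~\ref{chains} provides sequences $(B^n_\alpha)_{\alpha<\mu_n}$ in
intermediate models, with $B^n_\alpha\as S^n_\alpha$. By the c.c.c., the whole
array $(B^n_\alpha)_{n,\alpha}$ belongs to $V_\xi$ for some even $\xi<\kappa$.
Define the functions $g_\eta$ for this $\xi$.

Let $F\sbst X$ be finite. Choose $\alpha_n<\mu_n$ such that
$S^n_{\alpha_n}\as T^n_x$ for all $x\in F$. By the c.c.c., we may increase these
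ordinals so that $(\alpha_n)_{n\in\N}\in V_\xi$. Then the sequence of the sets
$B_n=B^n_{\alpha_n}$ is in $V_\xi$. Take $f\in\NN$ with
$B_n\sm f(n)\sbst T^n_x$ for all $n$ and all $x\in F$. By Lemma~\ref{guess},
for all but countably many $\eta$ there is $n$ with $F\sbst U^n_{g_\eta(n)}$.

Since $|X|<\lambda$, a single $\eta$ works for all finite $F\sbst X$, and then
$\{U^n_{g_\eta(n)} : n\in\N\}$ is an $\omega$-cover of $X$. Hence
$\lambda\le\od\le\fd\le\fc=\lambda$.
\end{proof}

\begin{cor}
The cardinal $\od$ is not provably equal to any cardinal in Cicho\'n's diagram.
\end{cor}
\begin{proof}
Each cardinal of that diagram is provably at most $\cov(\M)$, at most
$\non(\M)$, or at least $\fs$. Apply Theorem~\ref{odthm} and the consistency
of $\od<\fs$ \cite{MST}.
\end{proof}

\section{Three examples}

\subsection{Sierpi\'nski sets}
An uncountable set of reals is a \emph{Sierpi\'nski set} if it meets each null
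set in a countable set. Such sets satisfy $\sone(\Gamma,\Gamma)$, and not being
null, they do not satisfy $\sone(\cO,\cO)$. Under the Continuum Hypothesis,
there is one which does not satisfy $\sfin(\Omega,\Omega)$ \cite{JMSS}. The
next argument is close to Plewik's proof that towers are universally null
\cite{Plewik}.

\begin{prop}\label{sier}
Every Sierpi\'nski set satisfies $\sone(\Tau,\Gamma)$.
\end{prop}
\begin{proof}
It suffices to show that the traces on each $\tau$-cover of a Sierpi\'nski set
$X$ have a pseudo-intersection. Assume that they do not. Then for each
countable $C\sbst X$, some point of $X$ has a trace almost contained in all
traces of points of $C$. Take the members of the cover to be open in $\R$, so
that $T_x$ is defined for all $x\in\R$. Let $\mu$ be a finite measure
equivalent to the Lebesgue measure on a Borel hull of $X$. Borel sets disjoint
from $X$ are $\mu$-null, and $\mu$-null sets meet $X$ in countable sets.

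The Borel sets $B_x=\{y : T_x\as T_y\}$, $x\in X$, are linearly ordered by
inclusion, and any countably many of them are contained in another one. Thus
some $B_{x_0}$ has maximal measure. Let $Z=\R\sm B_{x_0}$, and let
$$R=\{(x,y)\in Z^2 : T_x\as T_y\}.$$
For $x\in X\cap Z$, the section of $R$ at $x$ is $B_x\cap Z$, which is null. The
section of $Z^2\sm(R\cup R^{-1})$ at $x$ is null too, being disjoint from $X$.
So for each of these two Borel sets, the points with a non-null section form a
Borel set disjoint from $X$. By Fubini's Theorem both sets are null. Hence $Z$
is null, and $X\cap Z$ is countable. A pseudo-intersection of the traces of the
points of $(X\cap Z)\cup\{x_0\}$ is a pseudo-intersection of all traces, a
contradiction.
\end{proof}

\subsection{A set with good $\gamma$-covers and bad $\tau$-covers}
The norms in the following construction are of the kind used in creature
forcing \cite{RS}. The weights on trees come from the density Ramsey theory of
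trees (see \cite{PST}).

\begin{thm}\label{tree}
Assume the Continuum Hypothesis. There is a set of reals which satisfies
$\sone(\Gamma,\Gamma)$, but neither $\sfin(\Tau,\Omega)$ nor $\sone(\Tau,\cO)$.
\end{thm}
\begin{proof}
Let $2^{<d}$ be the tree of binary sequences of length less than $d$. For a
finite set $A$ of binary sequences, let $\rk(A)$ be the largest $d$ such that
$A$ contains an order-isomorphic copy of $2^{<d}$. Define recursively
$$P_i=\prod_{j<i}|D_j|,\qquad M_i=2^{P_i+i+4},\qquad D_i=2^{<M_i^{i+1}}.$$
We work in the Cantor space $Z=\prod_i D_i$. For $A\sbst D_i$, let
$\|A\|_i=\log_{M_i}\rk(A)$.

\begin{lem}\label{box}
Let $A_i\sbst D_i$, $i\ge i_0$, be nonempty. Let $W_m$, $m\in\N$, be open
subsets of $\prod_{i\ge i_0}A_i$, such that each point belongs to almost all of
them. For all large $m$, there are sets $B_i\sbst A_i$ with
$\|B_i\|_i\ge\|A_i\|_i-1$ and $\prod_{i\ge i_0}B_i\sbst W_m$.
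\end{lem}
\begin{proof}
We may assume that $A_i$ is a copy of $2^{<h_i}$. In a complete binary tree,
give each node of level $l$ the weight $2^{-l}$. We claim that each subset $B$
has weight at most $2\rk(B)$. Argue by induction on the height. Let
$d_0\ge d_1$ be the ranks of the parts of $B$ above the two successors of the
root. These parts together weigh at most $d_0+d_1\le 2\rk(B)$. If $B$ contains
the root, then $\rk(B)\ge\max\{d_0,d_1+1\}$, and again
$d_0+d_1+1\le 2\rk(B)$.

Let $\mu_i$ be the weight on $A_i$ divided by $h_i$. This is a probability
measure, and by the claim it suffices to find $B_i$ with $\mu_i(B_i)\ge 2/M_i$.
For all large $m$, $W_m$ contains a compact set $K$ of product measure greater
than $1/2$.

Suppose that $E\sbst\prod_{i_0\le j\le i}A_j$ has measure $\delta>1/4$, and let
$\epsilon_i=2^{-i-3}$. The elements of $A_i$ at which the section of $E$ has
measure at least $\delta-\epsilon_i$ form a set of measure at least
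$\epsilon_i$. There are at most $2^{P_i}$ possible sections. Thus there are
$B_i\sbst A_i$ of measure at least $\epsilon_i2^{-P_i}=2/M_i$, and
$E'\sbst\prod_{i_0\le j<i}A_j$ of measure at least $\delta-\epsilon_i$, such
that $E'\times B_i\sbst E$.

Start with the projection of $K$ on the coordinates $i_0,\dots,n$, and repeat
this step down to $i_0$. As $\sum_i\epsilon_i\le 1/4$, we obtain sets
$B_{i_0},\dots,B_n$ of the required measures, whose product is contained in that
projection. By K\"onig's Lemma, one infinite sequence $(B_i)_{i\ge i_0}$ works
for all $n$. Since $K$ is closed, it contains $\prod_{i\ge i_0}B_i$.
\end{proof}

A \emph{frame} is a sequence $A=(A_i)_{i\in\N}$ with $A_i\sbst D_i$ and
$\|A_i\|_i\to\infty$. Let
$$[A]=\{x\in Z : x(i)\in A_i\text{ for almost all }i\}.$$
Write $B\le A$ if $B_i\sbst A_i$ for almost all $i$. Then $[B]\sbst[A]$. By
diagonalization, countable decreasing sequences of frames have lower bounds.

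\begin{lem}\label{fusion}
Let $A$ be a frame, $C\sbst Z$ be countable, and $U^k_m\sbst Z$ be open sets.
Assume that for each $k$, every point of $[A]\cup C$ belongs to $U^k_m$ for
almost all $m$. Then there are a frame $B\le A$ and numbers $m_k$, such that
every point of $[B]\cup C$ belongs to $U^k_{m_k}$ for almost all $k$.
\end{lem}
\begin{proof}
Let $A^0=A$. Given $A^k$, choose $i_k$, greater than the earlier choices, with
$\|A^k_i\|_i\ge k+1$ for all $i\ge i_k$. Let $W_m$ be the set of all
$y\in\prod_{i\ge i_k}A^k_i$ such that every point of $Z$ extending $y$ is in
$U^k_m$. Apply Lemma~\ref{box}, with $m=m_k$ so large that $U^k_{m_k}$ also
contains the first $k$ points of $C$. Let $A^{k+1}_i$ be the resulting sets for
$i\ge i_k$, and let $A^{k+1}_i=A^k_i$ for $i<i_k$.

Let $B_i=\bigcap_kA^k_i$. Then $\|B_i\|_i\ge k$ for $i_k\le i<i_{k+1}$, so $B$
is a frame. If $x(i)\in B_i$ for all $i\ge i_k$, then $x\in U^k_{m_k}$.
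\end{proof}

For a frame $A$, take in each $A_i$ a copy of $2^{<h_i}$ with $h_i=\rk(A_i)$,
and let $A^-_i$ consist of its first $\lfloor h_i/2\rfloor$ levels. Then $A^-$
is a frame. For each $x\in[A^-]$, the sets
$A(x)_i=\{s\in A_i : x(i)\sbst s\}$ form a frame $A(x)\le A$.

Partition $\N$ into infinite sets $R_n$, $n\in\N$. For $x,y\in Z$, write
$x\preceq y$ if for each $n$, $x(i)\sbst y(i)$ for almost all $i\in R_n$.
Enumerate in type $\omega_1$ all arrays $(U^k_m)_{k,m}$ of open subsets of $Z$.
Enumerate also all pairs $(I,s)$, where $I\sbst\N$ meets each $R_n$ in a finite
set and $s\in\prod_{i\in I}D_i$.

We construct $X$ in $\omega_1$ stages, while shrinking a frame $A$. We start
with $A=(D_i)_{i\in\N}$ and take lower bounds at limit stages. New points are
always taken from $[A]$, and we maintain that $x\preceq y$ whenever $x$ was
already put in $X$ and $y\in[A]$. Stage $\alpha$ has two steps.

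\emph{Step 1.} Consider the $\alpha$th array. Call a point \emph{bad} if, for
some $k$, it is omitted by $U^k_m$ for infinitely many $m$. If there is a bad
$x\in[A^-]$, put it in $X$ and replace $A$ by $A(x)$. If there is no bad point
in $[A^-]$ or in the set $C$ of points chosen so far, replace $A$ by the frame
which Lemma~\ref{fusion} provides for $A^-$ and $C$. Otherwise do nothing.

\emph{Step 2.} Consider the $\alpha$th pair $(I,s)$. Choose $x,y\in[A^-]$ which
agree outside $I$, such that for every $i\in I$, $x(i)$ and $y(i)$ are
incomparable and $x(i)\not\sbst s(i)$. This is possible, since $A^-_i$ has two
incomparable elements for almost all $i$, and $D_i$ has two for all $i$. Put $x$
and $y$ in $X$. For $i\notin I$ replace $A_i$ by $A(x)_i$, and for $i\in I$ leave
$A_i$ unchanged. As each $I\cap R_n$ is finite, $x\preceq y\preceq x$, and the
inductive requirement is preserved.

The set $X$ satisfies $\sone(\Gamma,\Gamma)$. Indeed, a sequence of
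$\gamma$-covers of $X$ is given by one of the arrays, and no point of $X$ is bad
for this array. Thus Lemma~\ref{fusion} was applied at the corresponding stage.
All later points belong to $[B]$, for the frame $B$ obtained there. By
Lemma~\ref{rep}, the sets $U^k_{m_k}$ form a $\gamma$-cover of $X$.

For $i\in\N$ and $s\in D_i$, let $U_{i,s}=\{x\in X : x(i)\sbst s\}$, and let
$$\cU_n=\{U_{i,s} : i\in R_n,\ s\in D_i\}.$$
By Step 2 with $I=\{i\}$, no $U_{i,s}$ contains $X$. The traces on $\cU_n$ are
infinite, and $x\preceq y$ implies $T_y\as T_x$. Any two points of $X$ are
$\preceq$-comparable, so each $\cU_n$ is a $\tau$-cover.

Given finite sets $\cF_n\sbst\cU_n$, the indices $i$ occurring in them form a
set $I$ as in Step 2. No member of $\bigcup_n\cF_n$ contains both points chosen
for $I$. Thus $\sfin(\Tau,\Omega)$ fails. Given sets $U_{i_n,s_n}\in\cU_n$, let
$I=\{i_n : n\in\N\}$ and $s(i_n)=s_n$. The point $x$ chosen for $(I,s)$ is in
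none of these sets. Thus $\sone(\Tau,\cO)$ fails.
\end{proof}

\subsection{An unbounded set}
A \emph{block sequence} is a sequence $B=(B_n)_{n\in\N}$ of nonempty finite
subsets of $\N$ with $\max B_n<\min B_{n+1}$. A \emph{condensation} of $B$ is a
block sequence whose terms are unions of terms of $B$. Topologize the set of
block sequences as a subspace of a product of discrete spaces. Milliken's
Theorem \cite{Milliken} implies that for each open set $\scrS$ of block
sequences, every block sequence has a condensation which is
\emph{homogeneous}: either all of its condensations are in $\scrS$, or none is.

We use this to adapt the tower construction of Galvin and Miller \cite{GM}.
The space $P(\N)$ is identified with the Cantor space, and $x=^*y$ means that
$x$ and $y$ differ by a finite set.

\begin{thm}\label{block}
Assume the Continuum Hypothesis. There is a set of reals which satisfies
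$\sfin(\Omega,\Tau)$ but not $\ufin(\Gamma,\Gamma)$.
\end{thm}
\begin{proof}
The inductive step is the following.

\begin{lem}\label{step}
Let $B$ be a block sequence with union $z$, and let $C\sbst P(\N)$ be a
countable set containing all $x=^*z$. Let $\cU_k$, $k\in\N$, be families of open
sets, such that each finite subset of $C$ lies in a member of each $\cU_k$. Then
there are a condensation $D$ of $B$, numbers $k_0<k_1<\cdots$, and sets
$V_n\in\cU_{k_n}$, such that:
\begin{enumerate}
\item Each point of $C$ belongs to almost all $V_n$.
\item If $a\sbst\N$ is infinite and $x=^*\bigcup_{n\in a}D_n$, then
$\{n : x\in V_n\}$ is cofinite or almost equal to $a$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $l_0=0$. Given $l_k$, choose $U_k\in\cU_k$ containing the first $k$ points of
$C$ and all points $s\cup(z\sm l_k)$, where $s\sbst[0,l_k)$. As $U_k$ is open, we
can choose $l_{k+1}$ such that $E_k=z\cap[l_k,l_{k+1})$ is a nonempty union of
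terms of $B$, and
\begin{equation}\label{window}
x\cap[l_k,l_{k+1})=E_k\quad\text{implies}\quad x\in U_k.
\end{equation}
For a nonempty union $F$ of terms of $E$, let $k(F)$ be the least $k$ with
$E_k\sbst F$. For a finite $r\sbst\N$, let $\scrS_r$ be the set of all
condensations $(F_j)_{j\in\N}$ of $E$ such that
$$r\cup F_0\cup\bigcup_{j\ge2}F_j\in U_{k(F_1)}.$$
This set is relatively open.

Let $E^0=E$. Given $E^n$, let $D_n$ be its first term. Let $E^{n+1}$ be a
condensation of the sequence of its remaining terms, homogeneous for all
$\scrS_r$ with $r\sbst[0,\max D_n]$. Put $k_n=k(D_n)$ and $V_n=U_{k_n}$. Then (1)
holds.

Let $x$ be as in (2). For a large enough $n$,
$$x=r\cup\bigcup\{D_j : j\in a,\ j>n\},\quad\text{where }r\sbst[0,\max D_n].$$
By \eqref{window}, $x\in V_j$ for all $j\in a$ greater than $n$. Now let
$j\notin a$ be greater than the first element of $a$ above $n$. Consider the
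block sequence which starts with $\bigcup\{D_i : i\in a,\ n<i<j\}$ and $D_j$, and
continues with the terms $D_i$, where $i\in a$ and $i>j$. It is a condensation
of $E^{n+1}$, and it belongs to $\scrS_r$ exactly when $x\in V_j$. By
homogeneity, whether $x\in V_j$ does not depend on $j$.
\end{proof}

Enumerate $\NN$ as $\{f_\alpha : \alpha<\omega_1\}$, and enumerate in type
$\omega_1$ all sequences of countable families of open subsets of $P(\N)$. We
construct block sequences $B^\alpha$, such that for $\beta<\alpha$, almost all
terms of $B^\alpha$ are unions of terms of $B^\beta$.

At stage $\alpha$, diagonalize to obtain a block sequence $B$ standing in this
relation to all earlier ones. After passing to a sparse subsequence, its union
$z_\alpha$ satisfies $z_\alpha^+\not\le^* f_\alpha$. Let $X_\alpha$ be the set of
all $x$ with $x=^*z_\beta$ for some $\beta\le\alpha$. If Lemma~\ref{step} applies
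to $B$, $X_\alpha$ and the $\alpha$th sequence of families, let $B^\alpha$ be the
condensation it provides. Otherwise let $B^\alpha=B$.

Let $X=\bigcup_\alpha X_\alpha$. The continuous map $x\mapsto x^+$ sends $X$ onto
an unbounded subset of $\NN$. By Hurewicz's Theorem (see \cite{JMSS}), $X$ does
not satisfy $\ufin(\Gamma,\Gamma)$.

Each sequence of $\omega$-covers of $X$ was considered at some stage $\alpha$,
and the lemma applied there. For $\beta>\alpha$ we have
$z_\beta=^*\bigcup_{n\in a_\beta}B^\alpha_n$ for an infinite set $a_\beta$, and
the sets $a_\beta$ are $\as$-decreasing. Every trace of a point of $X$ on the
sequence $(V_n)_{n\in\N}$ is cofinite or almost equal to some $a_\beta$. By
Lemma~\ref{rep}, the sets $V_n$ form a $\tau$-cover of $X$, and at most one of
them was taken from each cover.
\end{proof}

\section{The final classes}

In addition to the examples above, we use the following known ones.
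\begin{itemize}
\item[(A)] Under the Continuum Hypothesis, $\sone(\cO,\cO)$ is not included in
$\ufin(\Gamma,\Omega)$ \cite{JMSS}, and $\ufin(\Gamma,\Omega)$ is not included in
$\sfin(\Gamma,\Omega)$ \cite{Peng}.
\item[(B)] In the Cohen model $\max\{\fs,\fb\}<\cov(\M)$. Comparing critical
cardinalities \cite{ShTs}, we see that $\sone(\Omega,\Omega)$ is not included in
$\ufin(\Gamma,\Tau)$ there.
\item[(C)] The Cantor space satisfies $\ufin(\Gamma,\Gamma)$ and
$\sfin(\Omega,\Omega)$, but neither $\sone(\Gamma,\cO)$ nor $\sfin(\Gamma,\Tau)$
\cite{JMSS, tautau}.
\end{itemize}
Both failures in (C) are witnessed in $(\N\cup\{\infty\})^\N$ by the
$\gamma$-covers whose members are $\{x : x(n)\neq m\}$, $m\in\N$.

\begin{thm}\label{table}
Let $P$ and $Q$ be classes in Figure~\ref{fig}, with no path from $P$ to $Q$.
Then it is consistent that $P\not\sbst Q$, except possibly in the following
cases.
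\begin{enumerate}
\item $P=\sfin(\scrA,\Tau)$, and $Q$ is $\sone(\scrA',\Omega)$ or
$\sone(\scrA',\cO)$, where $\scrA'\sbst\scrA$.
\item $P$ is $\ufin(\Gamma,\Gamma)$ or $\ufin(\Gamma,\Tau)$, and
$Q=\sfin(\Gamma,\Omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $P=\Pi(\scrA,\scrB)$ and $Q=\Pi'(\scrA',\scrB')$ as in the figure, reading
$\sone(\cO,\cO)$ as $\sone(\Omega,\cO)$. Order the operators by
$\sone<\sfin<\ufin$, and the types of covers by $\Gamma<\Tau<\Omega<\cO$. There
is a path from $P$ to $Q$ whenever $\Pi\le\Pi'$, $\scrA\ge\scrA'$ and
$\scrB\le\scrB'$. So one of these inequalities fails.

\emph{Case 1: $\scrB>\scrB'$.} According as $\scrB$ is $\cO$, $\Omega$ or $\Tau$,
the class $P$ includes $\sone(\cO,\cO)$, $\sone(\Omega,\Omega)$ or
$\sfin(\Omega,\Tau)$, while $Q$ is included in $\ufin(\Gamma,\Omega)$,
$\ufin(\Gamma,\Tau)$ or $\ufin(\Gamma,\Gamma)$. Apply (A), (B) or
Theorem~\ref{block}, respectively.

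\emph{Case 2: $\scrA<\scrA'$.} Here $P$ includes $\sone(\scrA,\Gamma)$, and $Q$ is
included in $\sfin(\scrA',\Omega)$ or in $\sone(\scrA',\cO)$. If $\scrA=\Gamma$,
apply Theorem~\ref{tree}. If $\scrA=\Tau$, apply Proposition~\ref{sier} to a
Sierpi\'nski set which does not satisfy $\sfin(\Omega,\Omega)$.

\emph{Case 3: $\Pi>\Pi'$, and the previous cases do not apply.} If $\Pi'=\sone$,
then $Q$ omits the Cantor space. By (C), $P$ contains it, unless we are in
case (1) of the statement. If $\Pi'=\sfin$, then $\Pi=\ufin$ and
$\scrA'=\Gamma$. For $Q=\sfin(\Gamma,\Tau)$, apply (C). For
$Q=\sfin(\Gamma,\Omega)$, apply (A), unless we are in case (2) of the statement.
\end{proof}

\begin{cor}\label{nineteen}
No two classes in Figure~\ref{fig} are provably equal. Thus, up to provable
equality, the twenty-two classes are exactly nineteen.
\end{cor}
\begin{proof}
Given two classes, name them $P$ and $Q$ so that there is no path from $P$ to
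$Q$. If the pair is not exceptional, Theorem~\ref{table} separates them. If it
is exceptional, the reversed pair falls under Case 1 of the proof, and
consistently $Q\not\sbst P$. The last assertion follows from
Theorem~\ref{collapse}.
\end{proof}

We do not settle the exceptional cases of Theorem~\ref{table}. In (2), Peng
\cite{Peng} proved that the first inclusion holds in ZFC. In (1), the inclusions
of $\sfin(\Tau,\Tau)$ in $\sone(\Tau,\Omega)$ and in $\sone(\Tau,\cO)$ fail when
$\od<\min\{\fs,\fb\}$ \cite{MST}. A counter-example to the following problem
would settle all of (1).

\begin{prob}
Does $\sfin(\Omega,\Tau)$ imply $\sone(\Gamma,\cO)$?
\end{prob}

In the model of Theorem~\ref{odthm}, $\od$ attains its upper bound.

\begin{prob}
Is it consistent that $\cov(\M)<\od<\fd$?
\end{prob}

\end{document}
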